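\documentclass[11pt, twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Sm}{\op{Sm}_G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bC}{\mathbf C}

\begin{document}
\title{Hilbert's tenth problem and $G$-smoothings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In high dimensions, smoothing a closed manifold is a problem with finitely many cases.
We show that the equivariant problem can encode an arbitrary Diophantine equation.
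For an odd prime $p$, smoothability of high dimensional, locally linear PL $\Z/p$-manifolds is decidable if and only if $2$ has even order modulo $p$.
When the order is even, we determine which orientable manifolds have finitely many smoothings.
When it is odd, this too is undecidable.
We also show that no algorithm decides whether a locally linear PL homeomorphism of period $21$ of a sphere is topologically conjugate to a diffeomorphism.
\end{abstract}
\maketitle

\section{Introduction}
Throughout, $G$ is a finite group and all $G$-manifolds are locally linear.
For PL $G$-manifolds, the linear charts are required to be PL.
By a \emph{$G$-smoothing} of $X$ we mean an equivariant homeomorphism $f:Y\to X$ from a smooth $G$-manifold.
Two of these, $f_0$ and $f_1$, are \emph{isotopic} if $f_0$ can be deformed through $G$-homeomorphisms to a map $f_0'$ for which $f_1^{-1}\circ f_0'$ is a diffeomorphism.
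We write $\Sm(X)$ for the set of isotopy classes.
The first questions about this set are whether it is nonempty and whether it is finite.

For the trivial group, Kirby--Siebenmann reduce both questions to obstruction theory with finite coefficients \cite{KS}.
Lashof--Rothenberg identify $\Sm(X)$ with a set of equivariant lifts \cite{LR}, but the coefficients are no longer finite.
Using computations of Ewing \cite{Ewing}, Schultz found $\Z/p$-spheres with infinitely many smoothings when $2$ has odd order modulo $p$ \cite{Schultz}.
Wang extended this to many actions whose fixed set has trivial normal bundle \cite{WangChern}.
He obtained further infinite families from Whitehead torsion when the fixed set is aspherical \cite{WangWh}, and he computed the rational homotopy groups which govern Lashof's stable $\Z/p$-smoothings \cite{Lashof,WangStable}.
In the unstable setting, these results give sufficient conditions for $\Sm(X)$ to be infinite.

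We determine for which odd primes the two questions have effective answers.
Call a $\Z/p$-manifold \emph{admissible} if it is closed, PL and of dimension at least $5$, and if each component of its fixed set has dimension at least $5$ and codimension at least $6$.
Such a manifold is presented as a finite simplicial complex with a simplicial action.
An algorithm only has to be correct on inputs which satisfy the stated hypotheses.
In the following theorems, $p$ is an odd prime and $t$ is the order of $2$ in $(\Z/p)^\times$.

\begin{theorem}\label{thm: main}
Let $G=\Z/p$.
\begin{enumerate}
\item If $t$ is even then, for each $n$, there is an algorithm which decides whether an admissible $G$-manifold of dimension $n$ has a $G$-smoothing.
\item If $t$ is odd, there is no such algorithm for any $n\ge 2t+13$.
This remains true for the class of $X$ such that $X$ and $X^G$ are simply connected and $X\times\rho$ is smoothable, where $\rho$ is a certain fixed representation.
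\end{enumerate}
\end{theorem}

The second part reflects a universality property of the sets $\Sm(X)$.

\begin{theorem}\label{thm: universal}
Let $G=\Z/p$ with $t$ odd, and let $n\ge 2t+14$ be even.
From any $h\in\Z[w_1,\dots,w_r]$ one can effectively construct a simply connected admissible $G$-manifold $X_h$ of dimension $n$ which admits a finite-to-one surjection
\[
\Sm(X_h)\to\{w\in\Z^r: h(w)=0\}.
\]
No algorithm decides whether a smoothable admissible $G$-manifold of dimension $n$ has finitely many $G$-smoothings, either up to isotopy or up to $G$-diffeomorphism.
\end{theorem}

With a composite period, undecidability occurs already on spheres.

\begin{theorem}\label{thm: spheres}
Suppose $t$ is odd and $q\neq p$ is an odd prime.
For all sufficiently large $n$, no algorithm decides whether a locally linear PL homeomorphism of $S^n$ of period $pq$ is topologically conjugate to a diffeomorphism.
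\end{theorem}

When $t$ is even, finiteness has an explicit answer.
For a component $M$ of $X^G$, let $2d(M)$ be its codimension.
Let $\delta(M)\ge0$ be the least multiplicity with which a nontrivial irreducible real representation occurs in its normal representation.

\begin{theorem}\label{thm: finite}
Let $G=\Z/p$ with $t$ even, and let $X$ be admissible, orientable and smoothable.
Then $\Sm(X)$ is finite if and only if every component $M$ of $X^G$ satisfies both of the following.
\begin{enumerate}
\item Either $\dim M$ is even or $p=3$.
\item $H^{2j-1}(M;\Q)=0$ whenever $j$ is even, $j>\delta(M)$ or $j=d(M)$.
\end{enumerate}
\end{theorem}

The mechanism behind the odd case is the following.
Let $\chi$ be a faithful character of $\Z/p$ and let $W=\chi\oplus\chi^2\oplus\chi^4\oplus\cdots\oplus\chi^{2^{t-1}}$.
For a line bundle $\lambda$, the Atiyah--Singer class of $\lambda\otimes W$ depends only on $c_1(\lambda)^2$.
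This lets us build a PL bundle from a class $y$ of degree $4$ in such a way that linearizing the bundle amounts to finding a square root of $y$.
In the other direction, Proposition \ref{prop: reduction} shows that the smoothing problem for any admissible $\Z/p$-manifold is a system of polynomial equations and congruences.
When $t$ is even, this system can be solved by linear algebra.

\begin{remark}
The degeneracy of the Atiyah--Singer class is Ewing's discovery, and its use in changing normal bundles is due to Schultz and Wang.
Our local computations rest on work of Cappell--Weinberger \cite{CW}, Madsen--Rothenberg \cite{MRaut,MR2} and Anderson--Hsiang \cite{AH1,AH2}.
The first condition of Theorem \ref{thm: finite} accounts for the Whitehead torsion exploited in \cite{WangWh}.
Hilbert's tenth problem has been applied to embeddings in \cite{NW,MW} and to extension problems in \cite{CKMVW}; we borrow from these the encoding of quadratic equations by cup products.
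\end{remark}

\begin{remark}
The algorithm in Theorem \ref{thm: main} contains a finite table depending on $p$ and $n$.
We prove that this table exists, but we do not compute it.
\end{remark}

\begin{example}
Smoothability of admissible manifolds is decidable for $\Z/3$, $\Z/5$, $\Z/11$ and $\Z/13$.
It is undecidable for $\Z/7$-manifolds of dimension $19$.
Theorem \ref{thm: spheres} applies to the period $21$.
\end{example}

\begin{example}
Suppose $t$ is even and $X$ is a linear $\Z/p$-sphere with fixed set $S^m$ of codimension $2d$, where $m\ge5$ and $d\ge3$.
Then $\Sm(X)$ is finite exactly when $m$ is even, or when $p=3$, $m\equiv1$ modulo $4$ and $m+1<2d$.
\end{example}

\subsection{Outline}
Section \ref{sec: background} collects what we need about equivariant automorphism groups.
Section \ref{sec: construction} turns polynomials into $G$-manifolds and proves Theorems \ref{thm: main}(2) and \ref{thm: spheres}.
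Section \ref{sec: congruences} turns $G$-manifolds into equations and proves the remaining statements.
The appendix contains a short proof of Ewing's theorem in the form we use.

\section{Background}\label{sec: background}
From now on, $G$ is a nontrivial cyclic group of odd order.
When $G=\Z/p$, we fix a generator $g$ and the character $\chi$ with $\chi(g)=\zeta=e^{2\pi i/p}$.

In algorithms, polyhedra and PL maps have real algebraic coordinates.
By the Tarski--Seidenberg theorem, if two PL $G$-microbundles over a finite complex are isomorphic, then an isomorphism can be found by exhaustive search.
Finite objects which depend only on $G$ and the dimension may be built into an algorithm.

\subsection{$G$-Smoothing Theory}
For $CAT=O,PL,TOP$, let $BCAT_n(G)$ be the $G$-space classifying $n$-dimensional $G$-vector bundles or locally linear $G$-microbundles \cite{LR}.
Its $H$-fixed set is a disjoint union of spaces $BCAT_H(V)$, where $CAT_H(V)$ is the group of equivariant automorphisms of the $H$-representation $V$ fixing the origin.
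There are forgetful maps $BO_n(G)\to BPL_n(G)\to BTOP_n(G)$, the first defined by smooth triangulation.
They are bijective on components of fixed sets, because topologically equivalent representations of odd order groups are isomorphic \cite{HP,MR1}.

\begin{theorem}[\cite{LR}]\label{thm: LR}
Let $X$ be a closed $G$-manifold of dimension $n$ such that no component of any $X^H$ has dimension $4$.
Then $\Sm(X)$ is in bijection with the $G$-homotopy classes of lifts of $\tau X:X\to BTOP_n(G)$ to $BO_n(G)$.
\end{theorem}

We also use that, for $n\ge5$, the homotopy groups of $TOP(n)/O(n)$ and $PL(n)/O(n)$ are finite in degrees at most $n+1$ \cite[Essay V]{KS}.

For the rest of this section, $W$ is a complex representation of dimension $d\ge3$ such that $G$ acts freely on the unit sphere $SW$.
Put $L=SW/G$ and $V=\R^m\oplus W$ with $m\ge5$.
Restriction to the fixed set is a split surjection $CAT_G(V)\to CAT(m)$, whose kernel we denote by $A^{CAT}_m$.
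The group $A_m^O=O_G(W)$ is a product of unitary groups.

\subsection{Block Bundles and Atiyah--Singer Classes}
Let $B_W=B\widetilde{PL}_G(SW)$ be the classifying space of equivariant PL block bundles with fiber $SW$.

\begin{theorem}[{\cite[Section 2, Proposition 2.7]{MR2}}]\label{thm: MR}
There is an $(m+1)$-connected map $BA_m^{PL}\to B_W$ which takes a linear bundle with fiber $W$ to its sphere bundle.
\end{theorem}

Equivariant self-maps of $SW$ are classified by their degree, which is $1$ modulo $|G|$.
So the monoid $\op{hAut}_G(SW)$ of equivariant self-equivalences is connected, and our block bundles are oriented.

Let $\eta$ be such a bundle over a closed oriented smooth manifold $M$ of even dimension.
Write $S\eta$ for its total space and $D\eta$ for the associated disk block bundle.
Some multiple $rS\eta$ bounds a free oriented $G$-manifold $Z$.
For $g\neq1$, set
\[
\sigma_g(M,\eta)=\tfrac1r\op{sign}(g,\,rD\eta\cup -Z).
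\]
Closed free PL $G$-manifolds have vanishing $g$-signature \cite[14B]{Wall}.
By Novikov additivity, $\sigma_g$ is therefore a well defined bordism invariant, and $\sigma_g(M'\times M,\eta)=\op{sign}(M')\sigma_g(M,\eta)$.
Such an invariant has the form
\[
\sigma_g(M,\eta)=\langle\mc L(M)\mc A_g(\eta),[M]\rangle
\]
for a unique class $\mc A_g\in \prod_jH^{2j}(B_W;\C)$, where $\mc L$ is the Hirzebruch class.
Suppose $\eta$ is linear, with Chern roots $x_a$ and corresponding eigenvalues $e^{i\theta_a}$ of $g$.
Then the $G$-signature theorem \cite{AS} gives
\begin{equation}\label{eq: AS}
\mc A_g(\eta)=\prod_a\coth(x_a+i\theta_a/2).
\end{equation}
The next result is essentially \cite[Theorem 1]{CW}.
We include the argument since we need it for small $W$.

\begin{prop}\label{prop: block}
The group $\pi_iB_W$ is finite for odd $i$.
The group $\pi_{2j}B_W$ is finitely generated.
Its rank is $(|G|-1)/2$, increased by one if $j$ is even and by one more if $j=d$.
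An element of $\pi_{2j}B_W$ has finite order if its rational Euler class, its rational Pontryagin classes and all its invariants $\sigma_g$ vanish.
\end{prop}
\begin{proof}
The space $\op{hAut}_G(SW)$ is a component of the space of sections of an oriented $S^{2d-1}$-bundle over the rational homology sphere $L$.
Hence $B\op{hAut}_G(SW)$ has finitely generated homotopy groups, and the Euler class is a rational equivalence from it to $K(\Q,2d)$.

The fiber of $B_W\to B\op{hAut}_G(SW)$ is connected.
Its $i$-th homotopy group is the simple structure set $\mc S_i$ of $L\times D^i$ relative to the boundary, which lies in the surgery sequence
\[
\cdots\to L^s_{2d+i}(\Z[G])\to\mc S_i\to[\Sigma^iL_+,F/PL]\to L^s_{2d+i-1}(\Z[G]).
\]
The $L$-groups are finitely generated, and they are finite in odd degrees.
In even degrees, the quotient by $L_*(\Z)$ has rank $(|G|-1)/2$ and is detected rationally by the $g$-signatures with $g\ne1$ \cite[13A]{Wall}.
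Rationally, the normal invariants are $\bigoplus_kH^{4k-i}(L;\Q)$, and a summand $H^{2d-1}(L;\Q)$ maps isomorphically to $L_*(\Z)\otimes\Q$.
Thus $\mc S_i$ is finite for odd $i$.
For even $i$, it consists rationally of the reduced $L$-group and, when $4$ divides $i$, a copy of $H^0(L;\Q)$.
This gives the ranks.

Now let $\eta$ over $S^{2j}$ have vanishing invariants.
Since its Euler class vanishes, a multiple comes from $\mc S_{2j}$.
The rational normal invariant is measured by the Pontryagin classes of $S\eta$, which are pulled back from those of $\eta$.
So, after passing to a further multiple, $\eta$ is the Wall realization of some $x\in L^s_{2d+2j}(\Z[G])$.
The intersection forms of $D\eta$ and $S^{2j}\times DW$ vanish, so additivity gives $\sigma_g(S^{2j},\eta)=\pm\op{sign}(g,x)$.
A multiple of $x$ therefore lies in $L_*(\Z)$, and $\eta$ has finite order.
\end{proof}

Let $G=\Z/p$.
Divide $\mc A_g$ by its constant term, which is nonzero, and write the logarithm of the quotient as $\sum_{j\ge1}\alpha_j$ with $\alpha_j$ of degree $2j$.
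A $g$-signature is the value of a virtual character, and it is real or imaginary according to the dimension modulo $4$.
So $\alpha_j$ has coefficients in the $(-1)^j$-eigenspace of conjugation on $\Q(\zeta)$, which has dimension $(p-1)/2$.
The classes for the other generators of $G$ are Galois conjugates of these.
By Proposition \ref{prop: block}, the $\alpha_j$, the Pontryagin classes and the Euler class together give coordinates on $\pi_*B_W\otimes\Q$.

For a $G$-vector bundle $\nu$ over a trivial $G$-space, let $\nu_k$ be the complex eigenbundle on which $g$ acts by $\zeta^k$.
Let $s_j$ denote the $j$-th power sum of the Chern roots.
Then (\ref{eq: AS}) becomes
\begin{equation}\label{eq: alpha}
\alpha_j(\nu)=\sum_{k\in(\Z/p)^\times/\pm1}\Phi_j(k)s_j(\nu_k),
\qquad
\sum_{j\ge1}\Phi_j(k)x^j=\log\frac{\coth(x+\pi ik/p)}{\coth(\pi ik/p)}.
\end{equation}

\subsection{Bounded Homeomorphisms}
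We continue with $G=\Z/p$.
The group $\op{Wh}_1(G)$ is free abelian of rank $(p-3)/2$, and the conjugation $\tau\mapsto\bar\tau$ is trivial on it \cite{Milnor,Bak}.
The group $\op{Wh}_0(G)=\tilde K_0(\Z[G])$ is finite, and $\op{Wh}_i(G)=K_i(\Z[G])$ vanishes for $i<0$ \cite{Carter}.

Let $T_k$ be the group of $G$-homeomorphisms of $SW\times\R^k$ which are bounded in the $\R^k$ direction, and let $\tilde T_k$ be its block version.
Let $C^b$ denote the space of bounded topological concordances relative to the boundary.
The following is due to Anderson--Hsiang \cite{AH1,AH2}; see also \cite{MRaut,WW1,HTW}.

\begin{theorem}\label{thm: AH}
\leavevmode
\begin{enumerate}
\item Compactifying $SW\times\R^{m+1}$ to the join $SW*S^m=S^V$ gives an equivalence $BT_{m+1}\simeq BA_m^{TOP}$, compatible with stabilization and with $BO_G(W)$.
\item Let $M$ be a compact manifold of dimension at least $5$ with fundamental group $G$.
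There are natural equivalences $\Omega C^b(M\times\R^{k+1})\simeq C^b(M\times I\times\R^k)$, and $\pi_jC^b(M\times\R^k)\cong\op{Wh}_{j+2-k}(G)$ for $j<k$.
For $k=1$, the isomorphism sends $f$ to the torsion of the region between $M\times I\times\{0\}$ and $f(M\times I\times\{a\})$, where $a$ is large.
\end{enumerate}
\end{theorem}

Put $r_m=(p-3)/2$ for odd $m$ and $r_m=0$ for even $m$.

\begin{prop}\label{prop: local}
The classes $\alpha_j$, together with the normal Pontryagin and Euler classes, extend to $BTOP_G(V)$ and are unchanged by adding trivial summands $\R$.
They define a map
\[
\kappa:BTOP_G(V)\to\bK=\prod_{j\ge1}K(\Lambda_j,2j),
\]
where $\Lambda_j$ is a lattice in $\pi_{2j}B_W\otimes\Q$.
The homotopy fiber of $BTOP_G(V)\to BTOP(m)\times\bK$ has finite homotopy groups in degrees at most $m$.
Its homotopy group in degree $m+1$ is finitely generated of rank $r_m$.
\end{prop}
\begin{proof}
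Bounded surgery \cite{FP,WW2} describes the fiber of $B\tilde T_k\to B\op{hAut}_G(SW)$ by the sequence used in Proposition \ref{prop: block}, with $F/TOP$ in place of $F/PL$ and the decoration $\langle2-k\rangle$ in place of $s$.
By the Rothenberg sequences, the fiber of $B_W\to B\tilde T_k$ has finite homotopy groups, and $B\tilde T_k$ is independent of $k\ge2$.

The topological structure space is a loop space and $B\op{hAut}_G(SW)$ is simply connected.
So the finite group $\pi_1B\tilde T_k$ acts unipotently, hence trivially, on the rational homotopy and cohomology of the universal cover.
It follows that $B_W\to B\tilde T_k$ is an isomorphism on rational cohomology.
Our classes thus extend to $B\tilde T_k$.
For large enough lattices $\Lambda_j$, they give a map $B\tilde T_k\to\bK$ whose fiber has finite homotopy groups.

Whitney sum gives an equivalence $BTOP\times BA^{TOP}_\infty\to BTOP_G(\R^\infty\oplus W)$, as one sees by comparing fibers over $BTOP$.
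We define $\kappa$ by stabilizing, projecting to $BA_\infty^{TOP}\simeq BT_\infty$, and mapping through $B\tilde T_\infty$ to $\bK$.
The fiber in the statement is then the fiber of $BT_{m+1}\to\bK$.
Up to finite groups, it has the homotopy groups of $\tilde T_{m+1}/T_{m+1}$.

These are computed by Hatcher's spectral sequence \cite{Hatcher,WW1}
\[
E^1_{a,b}=\pi_bC^b(L\times I^a\times\R^{m+1})\Longrightarrow\pi_{a+b+1}(\tilde T_{m+1}/T_{m+1}),
\]
in which $d^1$ restricts a concordance to its top.
By Theorem \ref{thm: AH}, the rows $b<m-1$ vanish, the row $b=m-1$ consists of finite groups, and $E^1_{a,m}=\op{Wh}_1(G)$.
It remains to find the cokernel of $d^1:E^1_{1,m}\to E^1_{0,m}$.

Put $M=L\times I^{m+1}$.
An element $\tau$ of the source is a bounded concordance of $M\times\R$.
Its region is an $h$-cobordism with torsion $\tau$ from a copy of $M\times I$, formed by three of its faces, to its top face.
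The top face is an $h$-cobordism on $M$ with torsion $d^1\tau$.
Milnor's duality formula \cite[Section 10]{Milnor} gives
\[
d^1\tau=\tau+(-1)^{\dim M}\bar\tau=(1+(-1)^m)\tau,
\]
so the cokernel has rank $r_m$.
\end{proof}

On $BO_G(V)$, the map $\kappa$ is given by a polynomial $P$ in the Chern classes of the eigenbundles.
We enlarge the lattices so that $P$ has coefficients in them.
Since $BO_G(W)$ has torsion free cohomology, the equality $\kappa=P(c)$ then holds integrally.

\section{The Construction of $G$-Manifolds}\label{sec: construction}
Let $\mc H$ be the Hopf line bundle over $\CP^2$ and let $\pi:\CP^2\to S^4$ collapse $\CP^1=S^2$.
For each $N$, there is a self-map of $\CP^2$ which has degree $N$ on $S^2$ and covers a map of degree $N^2$ on $S^4$.

\subsection{A Bundle over $S^4$}
The first lemma is a form of the phenomenon used in \cite{Schultz,WangChern}.

\begin{lemma}\label{lem: torsion}
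Let $G$ and $W$ be as in Section \ref{sec: background}, with $G$ any cyclic group of odd order.
Suppose squaring permutes the characters occurring in $W$, counted with multiplicity.
Then $\mc H|_{S^2}\otimes W$ has finite order in $\pi_2BA_5^{PL}$.
\end{lemma}
\begin{proof}
Let $e^{i\theta_a}$ be the eigenvalues of $g\neq1$ on $W$.
By (\ref{eq: AS}), $\sigma_g$ is a multiple of $\sum_a\csc\theta_a$.
Doubling permutes the $\theta_a$ modulo $2\pi$, so
\[
\sum_a\csc\theta_a=\sum_a\csc2\theta_a=\sum_a(\cot\theta_a-\cot2\theta_a)=0.
\]
The Euler and Pontryagin classes vanish for degree reasons.
Apply Proposition \ref{prop: block} and Theorem \ref{thm: MR}.
\end{proof}

For the rest of this section, $t$ is odd and $W=\bigoplus_{k\in\langle2\rangle}\chi^k$.
Then $t\ge3$ and $-1\notin\langle2\rangle$, so the summands of $W$ are pairwise distinct as real representations.
Until Section \ref{sec: spheres}, $G=\Z/p$.

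\begin{prop}\label{prop: eta}
There are an integer $N>0$ and a PL $G$-microbundle $\eta$ over $S^4$ such that $\pi^*\eta\cong\R^5\oplus(\mc H^{N}\otimes W)$ and $\eta\oplus W$ is isomorphic to a $G$-vector bundle.
\end{prop}
\begin{proof}
By Lemma \ref{lem: torsion}, there is an even $N$ such that the map $\CP^2\to BA_5^{PL}$ classifying $\mc H^N\otimes W$ is nullhomotopic on $S^2$.
It factors through $\pi$, which gives $\eta$.

Let $\xi$ be the complex plane bundle over $S^4$ with $s_2(\xi)=-2c_2(\xi)=N^2$.
The bundles $\xi\otimes W$ and $\eta\oplus W$ have the same $\alpha_2$ and $p_1$, as can be checked on $\CP^2$, where both are linear.
By Proposition \ref{prop: block} and Theorem \ref{thm: MR} for $W\oplus W$, their difference has some finite order $l$.
Replace $N$ by $lN$ and $\eta$ by $l^2\eta$.
\end{proof}

We identify a map $y:Y\to S^4$ with the class in $H^4(Y;\Z)$ which it pulls back from the generator.
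When $\dim Y\le4$, this class determines the map up to homotopy.

\begin{lemma}\label{lem: root}
Let $\eta_0$ be a $\Z/p$-microbundle over $S^4$ whose fixed subbundle has codimension at least $6$.
Suppose $\pi^*\eta_0$ is isomorphic to a $G$-vector bundle $\xi$ with $\xi_1=\mc H^N$.
If $y:Y\to S^4$ is a map and $y^*\eta_0$ is topologically isomorphic to a $G$-vector bundle $\nu$, then
\[
c_1(\nu_1)^2=N^2y\in H^4(Y;\Q).
\]
\end{lemma}
\begin{proof}
Let $n_k=\langle s_2(\xi_k),[\CP^2]\rangle$, so that $n_1=N^2$.
Since $\pi^*$ is an isomorphism on $H^4$, Proposition \ref{prop: local} and (\ref{eq: alpha}) give
\[
\sum_k\Phi_2(k)s_2(\nu_k)=y^*\alpha_2(\eta_0)=\sum_k\Phi_2(k)n_ky.
\]
The $\Phi_2(k)$ are linearly independent over $\Q$ by Lemma \ref{lem: Ewing}, so $s_2(\nu_1)=N^2y$.
The fibers of $\nu$ and $\xi$ are isomorphic representations.
Hence $\nu_1$ is a line bundle and $s_2(\nu_1)=c_1(\nu_1)^2$.
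\end{proof}

\subsection{Complexes and Their Thickenings}
\begin{lemma}\label{lem: complex}
Given $N>0$ and $h\in\Z[w_1,\dots,w_r]$, one can effectively construct a finite $4$-dimensional simplicial complex $Y_h$ and a PL map $y:Y_h\to S^4$ with the following properties.
\begin{enumerate}
\item $Y_h$ is homotopy equivalent to a wedge of $2$-spheres with $4$-cells attached.
\item The solutions of $x^2=y$ in $\frac1NH^2(Y_h;\Z)$ are integral.
They form one pair $\pm x(w)$ for each integer zero $w$ of $h$.
\item For an odd prime $\ell$, multiplication by $x(w)$ maps $H^2(Y_h;\Z/\ell)$ onto $H^4(Y_h;\Z/\ell)$ if and only if $\nabla h(w)\not\equiv0$ modulo $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a variable $x_\mu$ for each monomial $\mu$ in the $w_i$ of degree at most $\max(N,\deg h)$, including $\mu=\mathbf 1$.
Write $h=\sum h_\mu\mu$ and consider the equations
\[
x_{\mathbf 1}^2=1,\qquad x_{\mathbf 1}x_\mu-x_{w_i}x_{\mu/w_i}=0,\qquad\sum_\mu h_\mu x_{\mathbf 1}x_\mu=0.
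\]
There is one equation of the second kind for each $\mu$ of degree at least $2$, with $w_i$ a chosen divisor of $\mu$.
The rational solutions are $\pm x(w)$, where $x(w)_\mu=\mu(w)$ and $w$ is a rational zero of $h$.
If $w_i^N\in\frac1N\Z$ then $w_i\in\Z$, since $2^N>N$.
Modulo $\ell$, the differentials of the equations of the first two kinds eliminate all variables except the $x_{w_i}$, and the last differential then becomes $dh$.
So the Jacobian is surjective exactly when $\nabla h(w)\not\equiv0$.

Take a wedge of $2$-spheres $\iota_\mu$.
For each equation, with left side $f=\sum_{\mu\le\mu'}a_{\mu\mu'}x_\mu x_{\mu'}$, attach a $4$-cell along the sum of Whitehead products $\sum a_{\mu\mu'}[\iota_\mu,\iota_{\mu'}]$.
With a suitable orientation, $x^2$ takes the value $2f(x)$ on this cell.
Multiplication by $x$ is therefore the Jacobian at $x$.
Let $y$ have degree $2$ on the first cell and degree $0$ on the others.
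Simplicial mapping cones make the construction effective.
\end{proof}

The next construction makes sense for any $G$.
Let $Y$ be a finite $G$-complex, equivariantly PL embedded in a representation $U$, and let $\gamma$ be a PL $G$-microbundle over $Y$.
Pull $\gamma$ back to an open invariant regular neighborhood of $Y$ in $U$, and let $\mc E$ be the total space.
Triangulate $\mc E$ equivariantly with $Y$ as a full subcomplex.
Let $\varphi:\mc E\to[0,1]$ be the simplicial map with zero set $Y$.
Define
\[
R=\varphi^{-1}[0,\varepsilon],\qquad X(Y,\gamma)=\partial R,
\]
and let $r:R\to Y$ be the retraction.
The choice of $\varepsilon\in(0,1)$ is immaterial.

\begin{lemma}\label{lem: thicken}
Let $X=X(Y,\gamma)$.
\begin{enumerate}
\item $X$ is a closed PL $G$-manifold and $\tau X\oplus\R\cong r^*(U\oplus\gamma)$.
\item If $Y^H$ has codimension at least $7$ in $\mc E^H$, then $r:X^H\to Y^H$ is $6$-connected.
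\item If $\gamma$ is PL isomorphic to a $G$-vector bundle $\xi$, then $R$ has a $G$-smoothing with tangent bundle $r^*(U\oplus\xi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The space $\mc E$ is a locally linear PL $G$-manifold whose tangent microbundle is pulled back from $U\oplus\gamma$, and $X$ is equivariantly bicollared in it.
The suspension of the link of $x$ in $X$ is thus a linear $G_x$-sphere.
The link of a fixed point in a linear sphere is linear, so $X$ is locally linear.
This proves (1).
Part (2) is general position, since $R^H\setminus Y^H$ deformation retracts to $X^H$.

For (3), we adapt \cite{Hirsch}.
Near $Y$, the manifold $\mc E$ is a smooth triangulation of the total space of a smooth $G$-vector bundle.
At a point of $\varphi^{-1}(\varepsilon)$, choose a vector tangent to the open simplex containing the point, along which $\varphi$ increases.
On each adjacent closed simplex, $\varphi$ has positive derivative along this vector.
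This condition is open and convex.
A partition of unity and averaging therefore give a smooth invariant vector field near $\varphi^{-1}(\varepsilon)$ along which $\varphi$ increases at a rate bounded below by a positive constant.
Mollifying and averaging $\varphi$ gives a nearby smooth invariant function with the same property.
Sliding along flow lines identifies its $\varepsilon$-sublevel set with $R$.
\end{proof}

\subsection{Smoothings and Solutions}
Fix $n\ge2t+13$, and take $N$ and $\eta$ from Proposition \ref{prop: eta}.
Embed $Y_h$ in the trivial representation $U=\R^{n-2t-4}$, which has dimension at least $9$, and set
\[
X_h=X(Y_h,y^*\eta).
\]
This is an admissible $G$-manifold of dimension $n$, with fixed set of dimension $n-2t$.
By Lemma \ref{lem: thicken}, $X_h$ and $X_h^G$ are simply connected, and we may identify the cohomology of $X_h^G$ with that of $Y_h$ in degrees at most $4$.

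\begin{prop}\label{prop: surjection}
Let $\nu$ be the normal bundle of the fixed set of a $G$-smoothing of $X_h$.
There is an integer zero $w$ of $h$ such that the classes $c_1(\nu_k)$, $k\in\langle2\rangle$, are all equal to $Nx(w)$ or all equal to $-Nx(w)$.
Every integer zero of $h$ occurs.
\end{prop}
\begin{proof}
Lift the identity of $Y_h$, up to homotopy, to $X_h^G$.
By Lemma \ref{lem: thicken}(1), the smoothing gives a linear structure on $U\oplus y^*\eta$.
Lemma \ref{lem: root} shows that $c_1(\nu_1)/N$ is a square root of $y$, so it equals $\pm x(w)$ for some integer zero $w$.
Since $H^2(S^4)=0$, we also have $\sum_k\Phi_1(k)c_1(\nu_k)=0$.
By Lemma \ref{lem: Ewing}, the $c_1(\nu_k)$ with $k\in\langle2\rangle$ are equal.

Conversely, an integer zero $w$ gives a map $x(w):Y_h\to\CP^2$ with $\pi\circ x(w)\simeq y$.
So $y^*\eta\cong\R^5\oplus (x(w)^*\mc H^N\otimes W)$, and Lemma \ref{lem: thicken}(3) provides the smoothing.
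\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(2)]
The manifold $X_h$ is computable from $h$, and it is smoothable if and only if $h$ has an integer zero.
The latter is undecidable \cite{Mat}.
Finally, $X_h\times\R\times W$ embeds as an open invariant subset of an arbitrarily small neighborhood of $Y_h$ in $\mc E\times W$.
Such a neighborhood is smoothable because $\eta\oplus W$ is linear.
So we may take $\rho=\R\oplus W$.
\end{proof}

\subsection{Actions on Spheres}\label{sec: spheres}
Now let $G=\Z/p\times\Z/q$, and regard $\chi$ and $W$ as representations of $G$ through the first factor.
Following a method of Edmonds--Lee \cite{EL}, we thicken a bundle over a contractible complex.

Since $|G|$ is not a prime power, every finite complex of Euler characteristic $1$ is the fixed set of a finite contractible $G$-complex \cite{Oliver}.
Choose such a complex $Z$ with $Z^G=S^1\sqcup\{z_0\}$, based at a point of $S^1$.
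For a based space $Y$ with trivial action, the point $z_0$ gives a copy of $Y$ in $(Y\wedge Z)^G$.
Let $U_0$ be the sum of all the irreducible real representations of $G$ other than $\chi$.
Since $p\ge7$, each quotient $G/H$ acts faithfully on $U_0^H$.
Every irreducible representation of a proper subgroup occurs in the restriction of $U_0$.

\begin{prop}\label{prop: sphere bundle}
There are an integer $N>0$ and a PL $G$-microbundle $\eta$ over $S^4\wedge Z$ whose pullback to $\CP^2\wedge Z$ is isomorphic to a $G$-vector bundle with $\chi$-eigenbundle $\mc H^N$ over $\CP^2$.
\end{prop}
\begin{proof}
\emph{Step 1: A linear bundle.}
Let $U_1$ be the reduced complex regular representation, choose $k$ with $4k>\dim Z$, and let $S$ be the representation sphere of $kU_1$.
Then $S^G=S^0$, and $S^H$ is a sphere of dimension at least $4k$ for $H\ne G$.
So there is a based $G$-map $Z\to S$ taking $z_0$ to the origin.

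The Bott class $b\in\tilde K_G(S)$ restricts on $S^0$ to $\lambda_{-1}(U_1)^k$.
The character of this restriction is $(pq)^k$ on generators of $G$ and $0$ elsewhere.
Write
\[
(W-t)\lambda_{-1}(U_1)^k=\sum_\psi a_\psi\psi.
\]
The left side is invariant under $g\mapsto g^2$, so $a_{\psi^2}=a_\psi$.
The sum of $\chi^c$ over the generators of $G$ is $(p-1)(q-1)$ if $p$ divides $c$, and $-(q-1)$ otherwise.
Hence
\[
a:=a_\chi=(pq)^{k-1}p(q-1),\qquad a_{\bar\chi}=0.
\]
Put $u=2(\mc H-1)+(2a-1)(\mc H-1)^2\in\tilde K(\CP^2)$, so that $au=\mc H^{2a}-1$.
Represent $u\cdot(W-t)b\in\tilde K_G(\CP^2\wedge S)$, up to a trivial summand, by a $G$-vector bundle, and regard this as a real bundle.
After stabilizing, its $\chi$-eigenbundle over the fixed set $\CP^2$ is $\mc H^{2a}\oplus\C^l$.

Add many copies of $U_0$.
The inclusion of the trivial bundle $l\chi$ over $\CP^2$ then extends over $\CP^2\wedge S$.
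Indeed, the remaining cells have proper isotropy groups, so the obstructions lie in homotopy groups of Stiefel manifolds which we can make as highly connected as we like.
Let $\xi$ be the complement of $l\chi$, and let $V$ be its fiber at the basepoint.
The $\chi$-eigenbundle of $\xi$ over $\CP^2$ is $\mc H^{2a}$.
We may assume that all other irreducibles have multiplicity at least $5$ in $V$.

\emph{Step 2: The restriction to $S^2$.}
The first Chern class of the $\psi$-eigenbundle of $\xi|_{S^2}$ is $2(a_\psi-a_{\bar\psi})$.
Consider an orbit of the squaring map on nontrivial characters.
If it is closed under conjugation, these Chern classes vanish on it.
Otherwise, it has at least three elements and is disjoint from its conjugate.
Its sum $W'$ is then a summand of $V$, and Lemma \ref{lem: torsion} applies to $W'$ as a representation of a quotient of $G$.
Modulo torsion, $\xi|_{S^2}\in\pi_2BO_G(V)$ is an integer combination of the bundles $\mc H\otimes W'$.
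So it has finite order in $\pi_2BPL_G(V)$.

\emph{Step 3: The restriction to $S^2\wedge Z$.}
Let $B=BPL_{\dim V}(G)$, based at $V$.
The restriction of $\xi$ to $S^2\wedge S$ is an element $\beta$ of the abelian group of based $G$-homotopy classes $[S,\Omega^2B]^G$.
We claim that a multiple of $\beta$ is nullhomotopic on the $(\dim Z)$-skeleton.
The obstructions are additive and lie in the Bredon cohomology groups $\tilde H^i_G(S;\underline\pi_{i+2}B)$.
The obstruction with $i=0$ has finite order by Step 2.
It suffices to show that the groups with $1\le i<4k$ vanish rationally.

Filter $S$ by isotropy type, and work in degrees below $4k$.
The rational homology of the pairs $(S^{\Z/p},S^0)$ and $(S^{\Z/q},S^0)$ is $\Q$ in degree $1$.
That of $(S,S^{\Z/p}\cup S^{\Z/q})$ is $\Q$ in degree $2$.
So, for a rational coefficient system $\mc M$, the reduced cohomology of $S$ in this range is that of the complex of restriction maps
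\[
\mc M(G)\to\mc M(\Z/p)^G\oplus\mc M(\Z/q)^G\to\mc M(1)^G.
\]
Take $\mc M(H)=\pi_{i+2}BPL_H(V)\otimes\Q$.
For $i=1$, the middle term vanishes by Theorem \ref{thm: MR} and Proposition \ref{prop: block}.
For $i=2$, the last map is onto, since $\pi_4BPL(\dim V)\otimes\Q$ is generated by a class from $BO(V^G)$.
There is no cohomology for $i\ge3$.
This proves the claim.

By cellular approximation, the pullback of $\beta$ to $Z$ has some finite order $l'$.
Pull $\xi$ back to $\CP^2\wedge Z$, using the self-map of $\CP^2$ which has degree $l'$ on $S^2$.
The PL classifying map of the result is nullhomotopic on $S^2\wedge Z$, so it factors through $S^4\wedge Z$.
This gives $\eta$, with $N=2al'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: spheres}]
Given $h$, form $Y_h$ and $y$ using the integer $N$ of Proposition \ref{prop: sphere bundle}.
Let $Y$ be a simplicial model of $Y_h\wedge Z$ of dimension $4+\dim Z$, subdivided so that no simplex has two vertices in one orbit.
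It is contractible.

We embed $Y$ in a representation which does not contain $\chi$.
A simplexwise linear $G$-map $f:Y\to U_0$ is specified by a vector in $U_0^{G_v}$ for one vertex $v$ in each orbit.
For $x\neq x'$, the difference $f(x)-f(x')$ is a nonzero linear function of these choices, because $U_0^{G_v}$ is a faithful $G/G_v$-representation with a trivial summand.
By counting dimensions, a generic such map to $lU_0$ is an embedding when $l>2\dim Y$.
One can be found by search.
Fix $l=2\dim Y+7$, and let $U$ be the sum of $lU_0$ and a trivial representation.

Let $X=X(Y,(y\wedge\op{id})^*\eta)$.
Its dimension $n$ does not depend on $h$, and it takes every sufficiently large value as $U$ varies.
The manifold $R$ is contractible with simply connected boundary.
So $R$ is a disk, and $X$ is a PL sphere with an effective locally linear action.

If $h$ has an integer zero, then $y$ factors through $\pi$ up to based homotopy and the bundle is linear.
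By Lemma \ref{lem: thicken}(3), $R$ is then smoothable, and its boundary is diffeomorphic to the standard sphere.

Conversely, suppose $X$ is smoothable.
Then so is the $\Z/p$-manifold $X^{\Z/q}$.
By Lemma \ref{lem: thicken}(2), the inclusion $Y_h\subseteq Y^G$ lifts up to homotopy to $X^G$.
Along this lift, $\tau X^{\Z/q}\oplus\R$ pulls back to $y^*\eta_0$, where $\eta_0=(U\oplus\eta|_{S^4})^{\Z/q}$.
Lemma \ref{lem: root} gives a square root of $y$ in $\frac1NH^2(Y_h;\Z)$, so $h$ has an integer zero.
The theorem follows from \cite{Mat}.
\end{proof}

\section{Smoothings and Congruences}\label{sec: congruences}
In this section, $G=\Z/p$ for an arbitrary odd prime $p$.
Call a simplicial set \emph{degreewise finite} if it has finitely many simplices in each degree.
Call a space \emph{$\pi$-finite} if it has finitely many components, each with finitely many nonzero homotopy groups, all of them finite.

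\subsection{The Equations}
Fix $V=\R^m\oplus W$ as in Proposition \ref{prop: local}.
Let $\bC$ be a product of spaces $K(\Z,2j)$, with one factor for each Chern class $c_j(\nu_k)$ on $BO_G(W)$.
The fiber of $BO_G(W)\to\bC$ has finite homotopy groups.
We use the standard simplicial models, so that maps to $\bC$ and $\bK$ are normalized cocycles.
Using cup products, $P$ becomes a simplicial map $\bC\to\bK$.

Let $Q$ be a simplicial set with a cocycle $z:Q\to\bK$.
Consider the equations
\begin{equation}\label{eq: system}
\delta c=0,\qquad\delta b=P(c)-z.
\end{equation}
Here $c$ is a tuple of integral cochains indexed by the factors of $\bC$, and $b\in\prod_jC^{2j-1}(Q;\Lambda_j)$.
The solutions are the sections of a Kan fibration $Q'\to Q$, whose fiber is the homotopy fiber of $P$.
Two solutions are \emph{homotopic} if these sections are.
The solutions modulo an integer $\ell$ are likewise the sections of a fibration $Q'_\ell\to Q$, and reduction is a map $Q'\to Q'_\ell$.

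The next lemma is a standard type of completion argument; compare \cite{AM}.

\begin{lemma}\label{lem: completion}
If $Q$ is degreewise finite, then every map from $Q'$ to a $\pi$-finite space $T$ factors up to homotopy through some $Q'_\ell$.
\end{lemma}
\begin{proof}
We may assume $Q$ and $T$ are connected.
Reduction maps the fibration $\Omega\bK\to Q'\to Q\times\bC$ to its analog modulo $\ell$.
The homotopy sequences show that $\pi_1Q'_\ell$ is the quotient of $\pi_1Q'$ by the image of $\ell\Lambda_1$.
So the homomorphism to $\pi_1T$ factors through some $\pi_1Q'_\ell$.

Order the integers $\ell$ by divisibility.
For a finite local system $A$, the map
\[
\varinjlim_\ell H^*(Q'_\ell;A)\to H^*(Q';A)
\]
is an isomorphism.
Indeed, the corresponding statement holds for the maps $K(\Z,i)\to K(\Z/\ell,i)$, and so for $\bC$ and $\Omega\bK$.
It passes to total spaces by the Serre spectral sequence, since all the bases have finite type.

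Now climb the Postnikov tower of $T$.
At each stage, the obstruction to lifting the factorization vanishes on $Q'$, so it vanishes after enlarging $\ell$.
A chosen lift differs on $Q'$ from the given map by a cohomology class.
After enlarging $\ell$ again, this class comes from $Q'_\ell$, and we use it to correct the lift.
\end{proof}

When $X^G$ is disconnected, we read (\ref{eq: system}) on each component with the appropriate $V$.

\begin{prop}\label{prop: reduction}
Fix $p$ and $n$.
There are an integer $\ell>0$ and an algorithm which, given an admissible $X$ of dimension $n$, computes a triangulation of $X^G$, a cocycle $z$ representing $\kappa(\tau X|_{X^G})$ and a set $\Sigma$ of solutions of (\ref{eq: system}) modulo $\ell$ on $X^G$.
There is a map $\theta$ from $\Sm(X)$ to the homotopy classes of integral solutions such that the following hold.
\begin{enumerate}
\item If $\theta$ takes a smoothing to $(c,b)$, then $c$ represents the Chern classes of its normal eigenbundles.
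\item The class of a solution is in the image of $\theta$ if and only if the solution reduces to an element of $\Sigma$.
\item If $r_{\dim M}=0$ for each component $M$ of $X^G$, then $\theta$ is finite-to-one.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1: A finite classifying complex.}
Only finitely many representations $V=\R^m\oplus W$ can occur at fixed points.
By Theorem \ref{thm: MR} and Proposition \ref{prop: block}, $BPL_G(V)$ has finite fundamental group and finitely generated homotopy groups in degrees at most $m$.
So it receives an $m$-connected map from a finite complex.
Take the disjoint union of these complexes, and attach finitely many free $G$-cells to make the underlying map to $BPL(n)$ $n$-connected.
We obtain a finite $G$-complex $\mc B$, which we take to be simplicial, with a PL $G$-microbundle $\gamma$.

By obstruction theory, each admissible $X$ of dimension $n$ has a $G$-map $f:X\to\mc B$ with $f^*\gamma\cong\tau X$.
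The algorithm finds a subdivision of $X$, a simplicial $f$ and an isomorphism by exhaustive search.
After barycentric subdivision, we regard $f$ as a map of simplicial $G$-sets.
By Theorem \ref{thm: LR}, $\Sm(X)$ is the set of homotopy classes of linear reductions of the topological $G$-microbundle $f^*\gamma$.

\emph{Step 2: The free part.}
Let $E\to\mc B^G$ be the fibration of equivariant linear reductions of $\gamma$, with fibers $TOP_G(V)/O_G(V)$.
The Borel construction of $\gamma$ is an ordinary microbundle over the degreewise finite simplicial set $EG\times_G\mc B$.
Take its fibration of linear reductions, and kill the homotopy groups of the fibers above degree $n$.
Let $J\to EG\times_G\mc B$ be a minimal model of the result.
Its fibers are $\pi$-finite, so $J$ is degreewise finite.
By minimality, a lift to $J$ which is defined on an $(n+1)$-skeleton extends uniquely.

Define $Q\to\mc B^G$ by letting the simplices over $\Delta^k\to\mc B^G$ be the lifts to $J$ of $BG\times\Delta^k\to EG\times_G\mc B$.
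This is a degreewise finite Kan fibration with $\pi$-finite fibers.
The Borel construction gives a map $E\to Q$ over $\mc B^G$, which we replace by a fibration.
A lift $s:EG\times_GX\to J$ of $f$ restricts to a map $s^G:X^G\to Q$.

A linear reduction of $f^*\gamma$ gives a pair consisting of such an $s$ and a lift of $s^G$ to $E$.
This is a bijection on homotopy classes.
To see this, fix the reduction over $X^G$.
The cells of $(X,X^G)$ are free, so extending the reduction is the same problem for $X$ as for its Borel construction.
These cells have dimension at most $n$, so the truncation does not change the set of homotopy classes of extensions.

\emph{Step 3: The fixed set.}
Choose a cocycle $z$ on $\mc B^G$ representing $\kappa(\gamma)$, and use the same letter for its pullbacks.
On $E$, the Chern classes satisfy $P(c)=\kappa$ by a homotopy which comes from $BO_G(V)$.
This gives a solution of (\ref{eq: system}) on $E$, that is, a map $E\to Q'$ over $Q$.
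Pulling this solution back to $X^G$ defines $\theta$, and (1) is clear.

Over a point of $\mc B^G$, the map $E\to Q'$ goes from $TOP_G(V)/O_G(V)$ to the product of the fiber of $P$ with a $\pi$-finite space.
Consider the square
\[
\begin{array}{ccc}
BO_G(V)&\longrightarrow&BTOP(m)\times\bC\\
\downarrow&&\downarrow\\
BTOP_G(V)&\longrightarrow&BTOP(m)\times\bK.
\end{array}
\]
The fiber of the top map has finite homotopy groups in degrees at most $m+1$.
The fiber of the bottom map is described by Proposition \ref{prop: local}.
Hence each homotopy fiber of $E\to Q'$ has finitely many components and finite homotopy groups in degrees below $m$.
Its homotopy groups in degree $m$ are finitely generated of rank $r_m$.
There are only finitely many $s$, so obstruction theory proves (3).

Kill the homotopy groups of the fibers of $E\to Q'$ in degrees at least $m$.
This does not change which maps from $m$-dimensional complexes lift.
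The new fibration has $\pi$-finite fibers, and $Q'$ has finitely many components.
So it is classified by a map from $Q'$ to a $\pi$-finite space.
By Lemma \ref{lem: completion}, it is fiber homotopy equivalent to the pullback of a minimal fibration $E_\ell\to Q'_\ell$ with $\pi$-finite fibers.
We use a common $\ell$ for all $V$.
Both $E_\ell$ and $Q'_\ell$ are degreewise finite.

\emph{Step 4: The algorithm.}
Let $\Sigma$ consist of the solutions $(\bar c,\bar b)$ modulo $\ell$ on $X^G$ for which there is an $s$ such that $(s^G,\bar c,\bar b):X^G\to Q'_\ell$ lifts to $E_\ell$.
Steps 2 and 3 prove (2).
The objects $\mc B,\gamma,z$ and the simplices of $J,Q,Q'_\ell,E_\ell$ of degree at most $n+1$ form a finite table which is independent of $X$.
Given this table, $\Sigma$ is found by a finite search through simplicial maps, as in \cite{Brown}.
\end{proof}

\subsection{Solving the Equations}
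Let $M$ be a component of $X^G$.
The space of solutions of (\ref{eq: system}) on $M$ is the homotopy fiber over $z$ of $\op{Map}(M,\bC)\to\op{Map}(M,\bK)$.
So the homotopy classes of solutions with a given cohomology class $[c]$, if there are any, form a torsor under the cokernel of
\begin{equation}\label{eq: derivative}
P_*:\pi_1(\op{Map}(M,\bC),c)\to\bigoplus_jH^{2j-1}(M;\Lambda_j).
\end{equation}
The action adds cocycles to $b$, and each class has a representative with any prescribed cocycle $c$ in $[c]$.

Suppose $t$ is even.
By (\ref{eq: alpha}) and Lemma \ref{lem: Ewing}, each $s_j(\nu_k)$ is a rational linear combination of the coordinates of $\alpha_j$.
Newton's identities then show that $P$ has a polynomial left inverse over $\Q$.

\begin{proof}[Proof of Theorem \ref{thm: main}(1)]
Compute $z$ and $\Sigma$ by Proposition \ref{prop: reduction}.
The left inverse determines the rational class of $c$ from $[z]$.
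List the finitely many integral classes with this image, and choose a cocycle $c$ for each.
For fixed $c$, the equation for $b$ is an integral linear system.
Its solution set is empty or a computable coset of the group of cocycles, so we can list the reductions of its elements modulo $\ell$.
The manifold is smoothable if and only if one of the resulting pairs lies in $\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: finite}]
The left inverse shows that only finitely many classes $[c]$ occur and that (\ref{eq: derivative}) is rationally injective.
Let $n_j$ be the number of eigenbundles over $M$ of rank at least $j$.
The cokernel of (\ref{eq: derivative}) then has rank
\[
\sum_j(\op{rank}\Lambda_j-n_j)\dim H^{2j-1}(M;\Q).
\]
By Proposition \ref{prop: block}, $\op{rank}\Lambda_j=n_j$ exactly when $j$ is odd, $j\le\delta(M)$ and $j\ne d(M)$.
So condition (2) says that the cokernel is finite, while condition (1) says that $r_{\dim M}=0$.
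If both hold for every $M$, then $\Sm(X)$ is finite by Proposition \ref{prop: reduction}(3).

Suppose (2) fails, and let $(c,b)$ come from a smoothing.
Adding $\ell$ times a cocycle to $b$ does not change the reduction modulo $\ell$.
This produces infinitely many homotopy classes in the image of $\theta$.

Suppose (1) fails for a component $M$ of dimension $m$.
Let $\tilde B$ and $\tilde E=BSO(m)\times BO_G(W)$ be the universal covers of $BTOP_G(V)$ and $BO_G(V)$, and put $B_1=BSTOP(m)\times\bK$.
By Proposition \ref{prop: local}, the fiber $F$ of $\tilde B\to B_1$ is rationally $m$-connected, and there is an element $u\in\pi_{m+1}F$ of infinite order.
The map $BSO(m)\to BSTOP(m)$ is rationally $(m+2)$-connected and $m$ is odd, so $H_{m+2}(B_1;\Q)=0$.
By the Serre exact sequence, $u$ has nonzero image in $H_{m+1}(\tilde B;\Q)$.
This image maps to zero in $H_{m+1}(B_1;\Q)$, whereas $H_{m+1}(\tilde E;\Q)$ injects into that group because $P$ has a left inverse.
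Hence some class $\omega\in H^{m+1}(\tilde B,\tilde E;\Q)$ is nonzero on $u$.

Since $M$ is orientable, a smoothing of $X$ gives a map $e_0:M\to\tilde E$.
Let $e_k$ be the lift of the same map $M\to\tilde B$ obtained by altering $e_0$ on a disk by $k\,\partial u\in\pi_m(TOP_G(V)/O_G(V))$.
The pair $e_0,e_k$ defines a map $(M\times I,M\times\partial I)\to(\tilde B,\tilde E)$ on which $\omega$ takes the value $\pm k\omega(u)$.
So the lifts $e_k$ are pairwise nonhomotopic.
They remain so as lifts to $BO_G(V)$, because $\tilde E$ is a component of the pullback of $BO_G(V)$ to $\tilde B$.

The fibers of $Q\to\mc B^G$ have finite homotopy groups.
So, for infinitely many $k$, the lifts $e_k$ and $e_0$ induce homotopic lifts to $Q$.
By Step 2 of the proof of Proposition \ref{prop: reduction}, these $e_k$ extend to $G$-smoothings of $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: universal}]
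Proposition \ref{prop: surjection} gives the surjection, and it shows that each zero of $h$ corresponds to at most two classes $[c]$.
The fixed set $X_h^G=\partial R^G$ has even dimension $m=n-2t$.
We have $R^G\simeq Y_h$ and $H^i(R^G,X_h^G)\cong H_{m+1-i}(Y_h)$, so $X_h^G$ has no cohomology in odd degrees.
Thus the target of (\ref{eq: derivative}) vanishes.
By Proposition \ref{prop: reduction}(3), the surjection is finite-to-one.

For the second statement, given $h$, consider
\[
h'(u,v,w)=(u^2+v^2+|w|^2)(h(w)^2+2v^2-v).
\]
Its integer zeros are the origin and the points $(u,0,w)$ with $h(w)=0$.
So $X_{h'}$ is smoothable, and $\Sm(X_{h'})$ is finite if $h$ has no integer zero.

Suppose instead that $h(w)=0$.
The only nonzero entry of $\nabla h'(u,0,w)$, for $u\ge1$, is $-(u^2+|w|^2)$.
Choose a smoothing over $(u,0,w)$.
Consider the primes $\ell\nmid2N$ for which multiplication by $c_1(\nu_1)$ fails to map $H^2(X_{h'}^G;\Z/\ell)$ onto $H^4(X_{h'}^G;\Z/\ell)$.
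This set of primes is a $G$-diffeomorphism invariant.
By Lemma \ref{lem: complex}(3), it is the finite set of primes $\ell\nmid 2N$ dividing $u^2+|w|^2$.
The values of a nonconstant integer polynomial have infinitely many prime divisors, so infinitely many $G$-diffeomorphism types occur as $u$ varies.

In either sense, then, $X_{h'}$ has finitely many smoothings if and only if $h$ has no integer zero.
This is undecidable by \cite{Mat}.
\end{proof}

\appendix
\section{The Coefficients of the Atiyah--Singer Class}
The numbers $\Phi_j(k)$ defined in (\ref{eq: alpha}) lie in $\Q(\zeta)$.
They satisfy $\Phi_j(-k)=(-1)^j\Phi_j(k)$, and the automorphism $\zeta\mapsto\zeta^a$ takes $\Phi_j(k)$ to $\Phi_j(ak)$.
Their linear relations were found by Ewing \cite[Theorem 1.1]{Ewing}.

\begin{lemma}\label{lem: Ewing}
Suppose $c:(\Z/p)^\times\to\Q$ satisfies $c(-k)=(-1)^jc(k)$ and $\sum_kc(k)\Phi_j(k)=0$.
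If $j\ge2$, then $c=0$.
If $j=1$, then $c(2k)=c(k)$ for all $k$, and so $c=0$ when $t$ is even.
\end{lemma}
\begin{proof}
The derivative of $\log\coth(x+i\theta/2)$ is $-2/\sinh(2x+i\theta)$, and
\[
\csc\theta=\sum_{l\in\Z}\frac{(-1)^l}{\theta+l\pi}.
\]
Up to a nonzero factor independent of $k$, it follows that $\Phi_j(k)$ is the sum of $(-1)^rr^{-j}$ over the integers $r\equiv2k$ modulo $p$.
Let $\psi$ be a Dirichlet character modulo $p$ with $\psi(-1)=(-1)^j$.
Then $\sum_k\psi(k)\Phi_j(k)$ is a nonzero multiple of
\[
\sum_{r\ge1}(-1)^r\psi(r)r^{-j}=-\left(1-2^{1-j}\psi(2)\right)L(j,\psi).
\]
Since $L(j,\psi)\neq0$, this vanishes only if $j=1$ and $\psi(2)=1$.

Applying the Galois group to the given relation shows that $\sum_kc(k)\Phi_j(ak)=0$ for all $a$.
Multiplying by $\psi(a)$ and summing over $a$ gives
\[
\Big(\sum_kc(k)\bar\psi(k)\Big)\Big(\sum_k\psi(k)\Phi_j(k)\Big)=0.
\]
So $c=0$ for $j\ge2$.
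For $j=1$, $c$ is a combination of characters with $\psi(2)=1$, and hence $c(2k)=c(k)$.
If $t$ is even, then $2^{t/2}=-1$ in $(\Z/p)^\times$, so $c(k)=c(-k)=-c(k)$.
\end{proof}

\begin{thebibliography}{CKMVW14}

\bibitem[AH77]{AH1} D.~R. Anderson and W.~C. Hsiang. The functors $K_{-i}$ and pseudo-isotopies of polyhedra. \emph{Ann. of Math.}, 105:201--223, 1977.

\bibitem[AH80]{AH2} D.~R. Anderson and W.~C. Hsiang. Extending combinatorial piecewise linear structures on stratified spaces II. \emph{Trans. Amer. Math. Soc.}, 260:223--253, 1980.

\bibitem[AM69]{AM} M.~Artin and B.~Mazur. \emph{Etale homotopy}. Lecture Notes in Math. 100. Springer, 1969.

\bibitem[AS68]{AS} M.~F. Atiyah and I.~M. Singer. The index of elliptic operators III. \emph{Ann. of Math.}, 87:546--604, 1968.

\bibitem[Bak77]{Bak} A.~Bak. The involution on Whitehead torsion. \emph{General Topology and Appl.}, 7:201--206, 1977.

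\bibitem[Bro57]{Brown} E.~H. Brown, Jr. Finite computability of Postnikov complexes. \emph{Ann. of Math.}, 65:1--20, 1957.

\bibitem[Car80]{Carter} D.~W. Carter. Lower $K$-theory of finite groups. \emph{Comm. Algebra}, 8:1927--1937, 1980.

\bibitem[CKMVW14]{CKMVW} M.~\v{C}adek, M.~Kr\v{c}\'al, J.~Matou\v{s}ek, L.~Vok\v{r}\'inek and U.~Wagner. Extendability of continuous maps is undecidable. \emph{Discrete Comput. Geom.}, 51:24--66, 2014.

\bibitem[CW91]{CW} S.~Cappell and S.~Weinberger. A simple construction of Atiyah--Singer classes and piecewise linear transformation groups. \emph{J. Differential Geom.}, 33:731--742, 1991.

\bibitem[EL75]{EL} A.~L. Edmonds and R.~Lee. Fixed point sets of group actions on Euclidean space. \emph{Topology}, 14:339--345, 1975.

\bibitem[Ewi76]{Ewing} J.~Ewing. Spheres as fixed point sets. \emph{Quart. J. Math. Oxford}, 27:445--455, 1976.

\bibitem[FP95]{FP} S.~C. Ferry and E.~K. Pedersen. Epsilon surgery theory. In \emph{Novikov conjectures, index theorems and rigidity, Vol. 2}, pages 167--226. Cambridge Univ. Press, 1995.

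\bibitem[Hat78]{Hatcher} A.~E. Hatcher. Concordance spaces, higher simple-homotopy theory, and applications. In \emph{Proc. Sympos. Pure Math.} 32, Part 1, pages 3--21. Amer. Math. Soc., 1978.

\bibitem[Hir62]{Hirsch} M.~W. Hirsch. Smooth regular neighborhoods. \emph{Ann. of Math.}, 76:524--530, 1962.

\bibitem[HP82]{HP} W.~C. Hsiang and W.~Pardon. When are topologically equivalent orthogonal transformations linearly equivalent? \emph{Invent. Math.}, 68:275--316, 1982.

\bibitem[HTW93]{HTW} C.~B. Hughes, L.~R. Taylor and E.~B. Williams. Bounded homeomorphisms over Hadamard manifolds. \emph{Math. Scand.}, 73:161--176, 1993.

\bibitem[KS77]{KS} R.~C. Kirby and L.~C. Siebenmann. \emph{Foundational essays on topological manifolds, smoothings, and triangulations}. Ann. of Math. Studies 88. Princeton Univ. Press, 1977.

\bibitem[Las79]{Lashof} R.~Lashof. Stable $G$-smoothing. In \emph{Algebraic topology, Waterloo 1978}, Lecture Notes in Math. 741, pages 283--306. Springer, 1979.

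\bibitem[LR78]{LR} R.~Lashof and M.~Rothenberg. $G$-smoothing theory. In \emph{Proc. Sympos. Pure Math.} 32, Part 1, pages 211--266. Amer. Math. Soc., 1978.

\bibitem[Mat70]{Mat} Yu.~V. Matiyasevich. The Diophantineness of enumerable sets. \emph{Dokl. Akad. Nauk SSSR}, 191:279--282, 1970.

\bibitem[Mil66]{Milnor} J.~Milnor. Whitehead torsion. \emph{Bull. Amer. Math. Soc.}, 72:358--426, 1966.

\bibitem[MR88a]{MR1} I.~Madsen and M.~Rothenberg. On the classification of $G$-spheres I: equivariant transversality. \emph{Acta Math.}, 160:65--104, 1988.

\bibitem[MR88b]{MRaut} I.~Madsen and M.~Rothenberg. On the homotopy theory of equivariant automorphism groups. \emph{Invent. Math.}, 94:623--637, 1988.

\bibitem[MR89]{MR2} I.~Madsen and M.~Rothenberg. On the classification of $G$-spheres II: PL automorphism groups. \emph{Math. Scand.}, 64:161--218, 1989.

\bibitem[MW24]{MW} F.~Manin and S.~Weinberger. Algorithmic aspects of immersibility and embeddability. \emph{Int. Math. Res. Not.}, 2024.

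\bibitem[NW99]{NW} A.~Nabutovsky and S.~Weinberger. Algorithmic aspects of homeomorphism problems. In \emph{Contemp. Math.} 231. Amer. Math. Soc., 1999. arXiv:math/9707232.

\bibitem[Oli75]{Oliver} R.~Oliver. Fixed-point sets of group actions on finite acyclic complexes. \emph{Comment. Math. Helv.}, 50:155--177, 1975.

\bibitem[Sch79]{Schultz} R.~Schultz. Spherelike $G$-manifolds with exotic equivariant tangent bundles. In \emph{Studies in algebraic topology}, pages 1--38. Academic Press, 1979.

\bibitem[Wal99]{Wall} C.~T.~C. Wall. \emph{Surgery on compact manifolds}. Second edition. Amer. Math. Soc., 1999.

\bibitem[Wan23]{WangChern} O.~H. Wang. Chern class obstructions to smooth equivariant rigidity. arXiv:2310.09363, 2023.

\bibitem[Wan25a]{WangWh} O.~H. Wang. The Whitehead group and stably trivial $G$-smoothings. arXiv:2505.00646, 2025.

\bibitem[Wan25b]{WangStable} O.~H. Wang. The rational homotopy of stable $C_p$-smoothings. arXiv:2510.11622, 2025.

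\bibitem[WW88]{WW1} M.~Weiss and B.~Williams. Automorphisms of manifolds and algebraic $K$-theory I. \emph{$K$-Theory}, 1:575--626, 1988.

\bibitem[WW01]{WW2} M.~Weiss and B.~Williams. Automorphisms of manifolds. In \emph{Surveys on surgery theory, Vol. 2}, pages 165--220. Princeton Univ. Press, 2001.

\end{thebibliography}
\end{document}
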